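\documentclass{article}
\usepackage{amssymb,amsmath}

\title{On the Largest Root of Eigenpolynomials for Degenerate
Exactly-Solvable Operators: a Proof from One Coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short proof of the theorem of Bergkvist and
Rullg\aa rd that the largest modulus $r_n$ of the roots of the $n$th
eigenpolynomial $p_n$ of a degenerate exactly-solvable operator $T$ tends to
infinity. The proof applies the triangle inequality to one Laurent coefficient
of the constant function $T(p_n)/p_n$. The same argument yields the lower bound
$r_n\geq cn^d$ of Bergkvist and Bj\"ork with an explicit constant, and hence
all the growth estimates in Bergkvist's original paper. By a separate argument
we show that $r_n\leq Cn^d$, so that the exponent $d$ is sharp.
\end{abstract}

\section{Introduction}
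We are concerned with the size of the roots of polynomial eigenfunctions of an
operator
\[
T=\sum_{j=1}^{k}Q_jD^j,\qquad Q_j(z)=\sum_{i}\alpha_{j,i}z^i\in\mathbb{C}[z],
\qquad Q_k\neq 0,
\]
where $D=d/dz$. Throughout, $p_n$ is a polynomial of degree $n$ such that
\begin{equation}\label{eig}
T(p_n)=\lambda_np_n
\end{equation}
for some constant $\lambda_n$, and $r_n=\max\{|z|:p_n(z)=0\}$. The Hermite and
Laguerre polynomials are the classical examples with unbounded roots. Operators
of higher order arise in the Bochner--Krall problem, see \cite{CS}.

\medskip\noindent
\textbf{Definition 1.} Following \cite{B}, we say that $T$ is
\textit{degenerate exactly-solvable} if $\deg Q_j\leq j$ for every $j$, equality
holds for some $j$, and $\deg Q_k<k$. We then let $j_0$ be the last index at
which equality holds, so that $1\leq j_0<k$, and we put\footnote{Indices with
$Q_j=0$ are left out of all maxima and minima.}
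\[
d:=\max_{j_0<j\leq k}\frac{j-j_0}{j-\deg Q_j},\qquad
A:=\sum_{j,i}|\alpha_{j,i}|.
\]

We first review what is known. If $\deg Q_k=k$, then $r_n$ stays bounded
\cite{BR}. For degenerate exactly-solvable operators the following results
hold. Theorems A and B are the main results of Bergkvist \cite{B} (Theorems 1
and 2 there), the former obtained jointly with Rullg\aa rd.

\medskip\noindent
\textbf{Theorem A.} \textit{$r_n\to\infty$ as $n\to\infty$.}

\medskip\noindent
\textbf{Theorem B.} \textit{Let $b$ be the least of those fractions
\[
\frac{k-j}{k-j+\deg Q_j-\deg Q_k},\qquad 1\leq j<k,
\]
whose denominator is positive. Then $r_n/n^{\gamma}\to\infty$ for every
$\gamma<b$.}

\medskip
The next theorem appears under additional hypotheses in
\cite[Theorems 3--5]{B}. It was proved in general by Bergkvist and Bj\"ork
\cite{BB}.

\medskip\noindent
\textbf{Theorem C.} \textit{$\liminf_{n\to\infty}r_n/n^d>0$.}

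\medskip
The proofs in \cite{B} and \cite{BB}, which are the only ones we know, are
analytic. Theorem A is obtained by contradiction, from weak compactness of root
measures and the non-vanishing of the limiting Cauchy transforms for $p_n$ and
its derivatives. Theorem B needs Theorem A and two further lemmas, based on the
Gauss--Lucas theorem. Theorem C needs two-sided estimates for the maximum of
$|p_n^{(j)}/p_n|$ on a circle, followed by a case analysis of the terms in
(\ref{eig}). In each case one has to rule out cancellation in a \textit{value}
of a quotient such as $p_n^{(j)}/p_n$.

We use \textit{Laurent coefficients} at infinity instead of values. The leading
coefficient of $p_n^{(j)}/p_n$ is exactly
\[
(n)_j:=n(n-1)\cdots(n-j+1),
\]
wherever the roots lie, so there is no cancellation to rule out. We need no
measures, no compactness, no information on the roots of the derivatives, and
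not even the value of $\lambda_n$.

The following known fact \cite[Lemma 1]{B} is recorded only to show that the
sequence $r_n$ is well defined. Our lower bounds hold for any choice of
eigenpolynomials and do not use it.

\medskip\noindent
\textbf{Lemma 1.} \textit{A degenerate exactly-solvable operator has exactly one
monic eigenpolynomial of each sufficiently large degree.}

\medskip
Our \textbf{main results} are explicit forms of Theorems A and C.

\medskip\noindent
\textbf{Theorem 1.} \textit{Let $T$ be degenerate exactly-solvable, let $\alpha$
be the leading coefficient of $Q_k$, and put $s=k-\deg Q_k$. Then every
eigenpolynomial of degree $n\geq k$ satisfies
\[
|\alpha|\,(n-k+1)\leq A\,k^s\max(1,r_n)^s .
\]
In particular, $r_n\to\infty$ as $n\to\infty$.}

\medskip\noindent
\textbf{Theorem 2.} \textit{Let $T$ be degenerate exactly-solvable, let $j_1$ be
an index at which the maximum defining $d$ is attained, and let $\beta$ be the
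leading coefficient of $Q_{j_1}$. Then}
\[
\liminf_{n\to\infty}\frac{r_n}{n^d}\geq\frac{|\beta|}{kA}>0 .
\]

\noindent
\textbf{Corollary 1.} \textit{For such $T$ we have $r_n/n^{\gamma}\to\infty$ for
every $\gamma<d$, and in particular for every $\gamma<b$.}

\medskip
Thus Theorems A, B and C are recovered in full. The Main Conjecture of \cite{B}
predicts that $r_n/n^d$ has a finite positive limit. We do not prove that the
limit exists. We do prove the upper-bound conjecture of \cite[Section 3.1]{BB},
for which we know of no earlier proof. It shows that Theorem 2 gives the true
order of growth.

\medskip\noindent
\textbf{Theorem 3.} \textit{For every degenerate exactly-solvable $T$ there is a
constant $C$ such that $r_n\leq Cn^d$ for all sufficiently large $n$.}

\medskip\noindent
\textbf{Remark.} Identities for symmetric functions of the roots, read off from
a differential equation, are known as sum rules; see Case \cite{Case} and
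Buend\'{\i}a, Dehesa and S\'anchez-Buend\'{\i}a \cite{BDS}. Identity
(\ref{rule}) below is of this kind, and we claim no novelty for it. Our point is
that a single such identity, estimated trivially, proves the theorems. The first
equality in (\ref{exp}) is used for an upper estimate in \cite{BB}, and
expansions of $p_n'/p_n$ in powers of $1/z$ are also used in \cite{CS}. The
exponent $d$ and inequality (\ref{weight}) come from the heuristic argument in
\cite[Section 3]{B}.

\medskip
Section 2 contains the proofs of Lemma 1, Theorems 1 and 2 and Corollary 1.
Theorem 3, on which none of these depends, is proved in Section 3. Section 4
lists the questions that we leave open.

\section{Proofs}

\textbf{Proof of Lemma 1.} We repeat the standard argument, as given in
\cite{Cas}. In the basis $1,z,z^2,\ldots$ the operator $T$ is triangular with
diagonal $\lambda(0),\lambda(1),\ldots$, where
\begin{equation}\label{lambda}
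\lambda(x)=\sum_{j=1}^{j_0}\alpha_{j,j}(x)_j
\end{equation}
has degree $j_0\geq1$. The real polynomial $|\lambda(x)|^2$ is unbounded and
eventually strictly increasing. So for large $n$ the entry $\lambda(n)$ differs
from all earlier ones, and back substitution gives a unique monic $p_n$, with
$\lambda_n=\lambda(n)$. \hfill$\square$

\medskip\noindent
\textbf{Proof of Theorem 1.} Let $\zeta_1,\ldots,\zeta_n$ be the roots of $p_n$,
repeated according to multiplicity. For $1\leq j\leq k$ and $|z|>r_n$, the
product rule and the geometric series give
\begin{equation}\label{exp}
\frac{p_n^{(j)}(z)}{p_n(z)}
=\sum\frac{1}{(z-\zeta_{\nu_1})\cdots(z-\zeta_{\nu_j})}
=(n)_j\sum_{t\geq0}\frac{c_{j,t}}{z^{j+t}},
\end{equation}
where the first sum runs over the $(n)_j$ ordered $j$-tuples of distinct
indices. Here $c_{j,t}$ is the average, over these tuples, of the sum of all
monomials of degree $t$ in $\zeta_{\nu_1},\ldots,\zeta_{\nu_j}$. There are at
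most $j^t$ such monomials, so
\begin{equation}\label{coef}
c_{j,0}=1,\qquad |c_{j,t}|\leq(kr_n)^t\quad(t\geq1).
\end{equation}
By (\ref{eig}), the function $\sum_{j,i}\alpha_{j,i}z^ip_n^{(j)}/p_n$ is
constant. Hence for every integer $s\geq1$ its coefficient of $z^{-s}$ vanishes:
\begin{equation}\label{rule}
\sum_{j,i:\ 0\leq j-i\leq s}\alpha_{j,i}\,(n)_j\,c_{j,\,s-(j-i)}=0 .
\end{equation}
Take $s=k-\deg Q_k$, which is at least $1$ since $T$ is degenerate. A term with
$j=k$ must then have $i\geq\deg Q_k$, so the only such term is
$\alpha\cdot(n)_k$. All other terms have $j\leq k-1$, and (\ref{coef}) gives
\[
|\alpha|\,(n)_k\leq A\,(n)_{k-1}\,k^s\max(1,r_n)^s .
\]
Divide by $(n)_{k-1}$. \hfill$\square$

\medskip\noindent
\textbf{Remark.} For the Hermite operator $D^2-2zD$ the identity just used is
the classical formula $\sum\zeta_\nu^2=n(n-1)/2$. For the Laguerre operator
$zD^2+(1-z)D$ it is $\sum\zeta_\nu=n^2$.

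\medskip\noindent
\textbf{Proof of Theorem 2.} Whenever $\alpha_{j,i}\neq0$ we have
\begin{equation}\label{weight}
j\leq j_0+d(j-i).
\end{equation}
This is trivial for $j\leq j_0$, and for $j>j_0$ it follows from the definition
of $d$. Now use (\ref{rule}) with $s=j_1-\deg Q_{j_1}\geq1$, and write
$t=s-(j-i)$. Since $j_1=j_0+ds$, inequality (\ref{weight}) says that
\[
j+dt\leq j_1
\]
in every nonzero term of (\ref{rule}).

The terms with $t=0$ are $\beta\cdot(n)_{j_1}$ and fixed multiples of $(n)_j$
with $j<j_1$. Their sum is therefore $(\beta+o(1))n^{j_1}$. Put
$\rho_n=kr_n/n^d$. If $\rho_n\leq1$, then by (\ref{coef}) a term with $t\geq1$
has modulus at most
\[
|\alpha_{j,i}|\,n^{j+dt}\rho_n^{\,t}\leq|\alpha_{j,i}|\,n^{j_1}\rho_n .
\]
So for each $n$ either $\rho_n>1$ or $|\beta|+o(1)\leq A\rho_n$. As
$|\beta|\leq A$, we conclude that $\liminf\rho_n\geq|\beta|/A$.
\hfill$\square$

\medskip\noindent
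\textbf{Proof of Corollary 1.} The first assertion is immediate from Theorem 2.
Taking $j=j_0$ in the definition of $b$ and $j=k$ in that of $d$, we get
$b\leq(k-j_0)/(k-\deg Q_k)\leq d$. \hfill$\square$

\section{The Upper Bound in the Main Conjecture}

To prove Theorem 3 we show that $p_n^{(n)},p_n^{(n-1)},\ldots,p_n$, one after
another, have all their roots in $|z|<Cn^d$. After dividing $T$ by a constant we
may assume that $\alpha_{j_0,j_0}=1$. Then $A\geq1$, and the polynomial
$\lambda$ in (\ref{lambda}) is monic. Put $\theta=zD$. Since
$z^jD^j=(\theta)_j$ and $D\theta=(\theta+1)D$, we have
\begin{equation}\label{split}
T=\lambda(\theta)+\sum_{i<j}\alpha_{j,i}z^iD^j,\qquad
D^m\lambda(\theta)=\lambda(\theta+m)D^m .
\end{equation}
Two lemmas are required. The first rests on a classical half-plane estimate,
which also underlies \cite[Lemma 2]{B}.

\medskip\noindent
\textbf{Lemma 2.} \textit{Let $f$ be a polynomial of degree $N$ with no root in
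$\Omega=\{|z|\geq R\}$, where $R>0$, and let $w\in\mathbb{C}$ satisfy
$N/2+\operatorname{Re}w\geq\eta>0$. Then $(\theta+w)f$ has degree $N$, and
$|(\theta+w)f|\geq\eta|f|>0$ on $\Omega$.}

\medskip\noindent
\textbf{Proof.} The leading coefficient of $f$ is multiplied by $N+w\neq0$. On
$\Omega$, the quotient $\theta f/f$ is the sum of $1/(1-\zeta/z)$ over the $N$
roots $\zeta$ of $f$. Each summand has real part at least $1/2$, because
$|\zeta/z|<1$. Hence $\operatorname{Re}(\theta f/f+w)\geq\eta$.
\hfill$\square$

\medskip\noindent
\textbf{Lemma 3.} \textit{For each integer $m\geq0$ write
\[
\lambda(x+m)-\lambda(m)=x\prod_{\nu=1}^{j_0-1}(x+w_{m,\nu}).
\]
There is an $\varepsilon>0$ such that
$(n-m)/2+\operatorname{Re}w_{m,\nu}\geq\varepsilon n$ for all sufficiently large
$n$, all $0\leq m\leq n$ and all $\nu$.}

\medskip\noindent
\textbf{Proof.} For $j_0=1$ there is nothing to prove. Otherwise, as
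$m\to\infty$,
\[
\prod_{\nu}\Big(x+\frac{w_{m,\nu}}{m}\Big)
=\frac{\lambda(mx+m)-\lambda(m)}{m^{j_0}x}
\longrightarrow\frac{(x+1)^{j_0}-1}{x}
\]
coefficientwise. The roots of the limit are the numbers $\omega-1$ with
$\omega^{j_0}=1$, $\omega\neq1$, and they have negative real part. By continuity
of roots there is an $\varepsilon\in(0,1/4]$ such that
$\operatorname{Re}w_{m,\nu}\geq2\varepsilon m$ for all but finitely many $m$.
Thus, for some constant $B$, we have
$\operatorname{Re}w_{m,\nu}\geq2\varepsilon m-B$ for all $m\geq0$. For
$n\geq B/\varepsilon$ and $m\leq n$ it follows that
\[
\frac{n-m}{2}+\operatorname{Re}w_{m,\nu}
\geq2\varepsilon(n-m)+2\varepsilon m-B\geq\varepsilon n .
\]
\hfill$\square$

\medskip\noindent
\textbf{Proof of Theorem 3.} Take $\varepsilon\leq1$ as in Lemma 3 and put
\[
\delta=\varepsilon^{j_0-1},\qquad K=\frac{4A}{\delta},\qquad
C=\frac{2A(2K)^k}{\delta},
\]
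so that $K,C\geq1$. Fix $n$ so large that Lemma 3 applies, and let
$\Omega=\{|z|\geq Cn^d\}$ and $y_m=p_n^{(m)}$. We prove by descending induction
on $m=n,\ldots,0$ that
\begin{equation}\label{ind}
y_m(z)\neq0\quad\text{and}\quad|zy_{m+1}(z)|\leq Kn\,|y_m(z)|
\qquad\text{for all }z\in\Omega .
\end{equation}
The case $m=0$ contains the theorem. The case $m=n$ is clear, since $y_n$ is a
nonzero constant and all higher derivatives vanish.

Let $m<n$ and assume (\ref{ind}) for $m+1,\ldots,n$. Then $f=zy_{m+1}=\theta y_m$
has degree $n-m$ and no root in $\Omega$, and
\begin{equation}\label{iter}
|z^ty_{m+t}|\leq(Kn)^{t-1}|f|\quad\text{on }\Omega\text{ for all }t\geq1 .
\end{equation}
Differentiate (\ref{eig}) $m$ times and subtract $\lambda(m)y_m$ from both
sides. By (\ref{split}),
\begin{equation}\label{diff}
\big(\lambda(n)-\lambda(m)\big)y_m
=\Big(\prod_{\nu=1}^{j_0-1}(\theta+w_{m,\nu})\Big)f
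+\sum_{i<j}\alpha_{j,i}D^m(z^iy_j).
\end{equation}
By Lemma 3 we may apply Lemma 2 to each factor in turn, with $N=n-m$ and
$\eta=\varepsilon n$. So the first term on the right has modulus at least
$\delta n^{j_0-1}|f|$ on $\Omega$.

Now let $i<j$, $\alpha_{j,i}\neq0$ and $z\in\Omega$. Inequality (\ref{weight})
gives $|z|^{j-i}\geq Cn^{j-j_0}$. Leibniz' rule and (\ref{iter}), with
$t=j-l\geq1$, then yield
\begin{align*}
|D^m(z^iy_j)|
&=\Big|\sum_{l=0}^{i}\binom{i}{l}(m)_l\,z^{i-l}y_{m+j-l}\Big|\\
&\leq2^i(Kn)^{j-1}|z|^{i-j}|f|
\leq\frac{(2K)^k}{C}\,n^{j_0-1}|f| .
\end{align*}
By the choice of $C$, the last sum in (\ref{diff}) has modulus at most
$\frac{\delta}{2}n^{j_0-1}|f|$. Since
$|\lambda(n)-\lambda(m)|\leq2An^{j_0}$, we arrive at
\[
2An^{j_0}|y_m|\geq\frac{\delta}{2}\,n^{j_0-1}|zy_{m+1}|>0
\quad\text{on }\Omega .
\]
This is (\ref{ind}). \hfill$\square$

\section{Open Problems}

\textbf{1.} By Theorems 2 and 3, the quotient $r_n/n^d$ eventually lies between
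two positive constants. What remains of the Main Conjecture of \cite{B} is to
show that it converges.

\medskip\noindent
\textbf{2.} By Theorem 3, the root measures of the scaled polynomials
$p_n(n^dz)$ are supported in one fixed disc for all large $n$. It is conjectured
in \cite{B,BB} that they converge to a measure supported on a tree. Our
arguments do not decide this.

\end{document}
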